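# A short proof of the Fu–Magal theorem on the long-time behaviour of a nonlocal advection system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Magal proved that the total density of two segregated populations, moving under a common nonlocal pressure, converges to an explicit Young measure with two atoms. We give an elementary proof in four short steps. It uses no approximation by smooth solutions, no compactness theorem for measures and no subsequences. It also shows that the segregation and concavity hypotheses are unnecessary, and that a $C^2$ kernel suffices in every dimension.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R^N/2\pi\mathbb Z^N$, with Lebesgue measure normalized to mass one. Convolutions, Fourier coefficients $\hat f(k)=\int f e^{-ik\cdot x}$ and integrals without limits refer to this measure. Consider

$$
\partial_t u_i+\operatorname{div}(u_i v)=u_i\,h_i(u)\quad(1\le i\le n),\qquad u=\sum_i u_i,\qquad v=-\nabla K*u. \tag{1}
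$$

We use the following conditions on the kernel $K$ and on a growth rate $h$, where $r>0$.

* **(K)** $K\in C^2(\mathbb T;\mathbb R)$, and $\hat K(k)>0$ for all $k\ne0$.
* **(H$_r$)** $h$ is continuous on $[0,\infty)$, positive on $[0,r)$ and negative on $(r,\infty)$, and $\limsup_{s\to\infty}h(s)<0$.

A *solution* means a solution integrated along the characteristics, as in [FM, Definition 2.3]. The $u_i$ are nonnegative, belong to $C([0,\infty);L^1(\mathbb T))$, and are bounded on each $[0,T]\times\mathbb T$. Then $v$ and $D_xv$ are continuous, so $v$ generates a flow $X_t$ of $C^1$ diffeomorphisms of $\mathbb T$ with $X_0=\mathrm{id}$. One requires

$$
u_i(t,X_t(z))=u_i(0,z)\exp\int_0^t\big[h_i(u)-\operatorname{div}v\big](s,X_s(z))\,ds. \tag{2}
$$

We take the representative of $u_i$ given by the right side. Thus (2) holds for all $t$ and for all $z$ outside a null set, which we ignore.

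### What was known

Put
$$G(s)=s\ln(s/r)-s+r\ \ge 0,\qquad G(0)=r.$$
The main theorem of [FM] is the following. Numbering refers to the arXiv version of December 2018.

**Theorem A** (Fu and Magal [FM, Theorem 5.1]). *Let $n=2$. Assume (K), and let $h_1,h_2$ satisfy (H$_r$). Assume also that*

* *$K\in C^m$ for an integer $m\ge (N+5)/2$;*
* *each $h_i$ is $C^1$, $h_i'$ is bounded above, and $s\,h_i(s)$ is concave.*

*Let $(u_1,u_2)$ be a solution with segregated data, that is, $u_1(0)u_2(0)=0$. Then $\gamma=\sup_t\sum_i\|u_i(t)\|_\infty$ is finite, the energy $E(t)=\int \big(G(u_1)+G(u_2)\big)$ has a limit $E_\infty\in[r,2r]$, and*
$$
\delta_{u(t,x)}\longrightarrow (E_\infty/r-1)\,\delta_0+(2-E_\infty/r)\,\delta_r\qquad(t\to\infty)
$$
*narrowly, as Young measures on $\mathbb T$ with values in $[0,\gamma]$.*

Narrow convergence to a measure $\nu$ means that $\int_A\eta(u(t))\to|A|\int\eta\,d\nu$ for every Borel set $A\subset\mathbb T$ and every continuous $\eta$.

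The one-species equation was studied earlier by Ducrot and Magal [DM], using the same entropy and Young measures. Their hypotheses on $h$ give an a priori $L^2$ bound, which is not available in Theorem A. For one species in dimension one, Ducrot and Manceau [DMa] proved strong convergence to equilibrium for a large class of initial data. To my knowledge, the proof in [FM] is the only existing proof of Theorem A.

### What is new

The main contribution is the proof in Section 2, which gives the following stronger statement.

**Theorem 1.** *Assume (K), and let $h_1,\dots,h_n$ satisfy (H$_r$). For every solution of (1), the total density $u$ is bounded on $[0,\infty)\times\mathbb T$. The entropy $S(t)=\int G(u(t))$ is nonincreasing, with limit $S_\infty\in[0,r]$. For every Borel set $A\subset\mathbb T$ and every $\eta\in C[0,\infty)$,*
$$
\lim_{t\to\infty}\int_A\eta(u(t))=|A|\left[\frac{S_\infty}{r}\,\eta(0)+\Big(1-\frac{S_\infty}{r}\Big)\eta(r)\right]. \tag{3}
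$$

**Theorem 1 implies Theorem A.** By (2), segregated data give $u_1u_2=0$ at all times. Hence $G(u_1)+G(u_2)=G(u)+r$, so $E=S+r$. Also $\gamma\le2\sup u<\infty$. Now (3) is the required narrow convergence. (If $\gamma<r$, testing (3) with $\eta(s)=(s-\gamma)_+$ shows that $\delta_r$ has weight zero.)

No result of [FM] is used below. Both theorems concern a given solution, and we need only its defining formula (2).

The entropy identity in Step 1 comes from [DM, FM]. The Cauchy–Schwarz estimate in Step 2 is the standard reproducing-kernel inequality, and Step 3 uses Barbălat's lemma [B]. Both devices also appear in the study of Stein variational gradient descent; see [SKR, Lemma 3] and [KSALG].

## 2. Proof of Theorem 1

Write $L=-\Delta K$ and $b=\operatorname{div}v=L*u$. Where $u>0$, let
$$H=\sum_i\frac{u_i}{u}\,h_i(u),$$
which is a convex combination of the $h_i(u)$. Put $H=0$ where $u=0$.

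### Step 1. The chain rule and the entropy

Let $w(t,z)=u(t,X_t(z))$ and $J=\det DX_t$. By (2), each $w(\cdot,z)$ is $C^1$ and is either always positive or always zero. By (2) and Liouville's formula,
$$
\dot w=(H-b)\,w,\qquad \dot J=b\,J,
$$
with $H$ and $b$ evaluated at $(t,X_t(z))$.

Let $\varphi\in C^1(\mathbb T)$. Let $\beta\in C[0,\infty)\cap C^1(0,\infty)$ satisfy $s\beta'(s)\to0$ as $s\to0$, and read $s\beta'(s)$ as $0$ at $s=0$. We have $\int\varphi\,\beta(u)=\int\varphi(X_t)\,\beta(w)\,J$. The last integrand is $C^1$ in $t$, with derivative bounded on each $[0,T]\times\mathbb T$. Differentiating and changing variables back gives

$$
\frac{d}{dt}\int\varphi\,\beta(u)=\int\beta(u)\,(v\cdot\nabla\varphi+b\varphi)+\int\varphi\,u\beta'(u)\,(H-b). \tag{4}
$$

Take $\varphi=1$ and $\beta=G$. Since $G(s)-sG'(s)=r-s$ and $\int b=0$,

$$
D:=-S'=\int ub+\int uH\ln(r/u)\ \ge\ Q+\int F(u), \tag{5}
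$$
where
$$
Q=\int u\,(L*u)=\sum_k|k|^2\hat K(k)\,|\hat u(t,k)|^2\ge0,\qquad F(s)=\min_i\ s\,h_i(s)\ln(r/s).
$$
By (H$_r$), $F$ is continuous on $[0,\infty)$, vanishes at $0$ and $r$, and is positive elsewhere. So $D\ge0$, the entropy decreases to a limit $S_\infty\ge0$, and

$$
\int_0^\infty D\,dt\le S(0). \tag{6}
$$

### Step 2. The solution is bounded

The form $B(f,g)=\int f\,(L*g)$ on real $L^2(\mathbb T)$ is symmetric and positive semidefinite, because $\hat L\ge0$. Hence $B(f,u)^2\le B(f,f)\,Q$. Let $f$ run through bounded probability densities whose supports shrink to a point $x$. Since $L$ and $b$ are continuous, we obtain

$$
b(t,x)^2\le L(0)\,Q(t)\qquad\text{for all }t,x. \tag{7}
$$

Choose $c>0$ such that every $h_i\le-c$ on $[2r,\infty)$. Whenever $w\ge2r$,
$$
\frac{d}{dt}\ln w\le -c+|b|\le\frac{b^2}{4c}\le\frac{L(0)}{4c}\,D .
$$
Integrate up to time $t$, starting from the last time in $[0,t]$ at which $w\le2r$, or from $0$ if there is none. By (6),

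$$
u\le M:=\max\{2r,\|u(0)\|_\infty\}\,\exp\frac{L(0)S(0)}{4c}. \tag{8}
$$

### Step 3. Two limits

Barbălat's lemma says that a uniformly continuous, integrable function $g\ge0$ on $[0,\infty)$ tends to $0$. Indeed, for each $\varepsilon>0$ there is $\delta>0$ such that $g(t)\ge2\varepsilon$ forces $\int_t^{t+\delta}g\ge\varepsilon\delta$, and this is impossible for large $t$.

By (8), the functions $u,v,b,H$ are bounded uniformly in time. So (4) shows that $t\mapsto\int\varphi\,\beta(u)$ is Lipschitz on $[0,\infty)$ for every polynomial $\beta$. By uniform approximation on $[0,M]$, it is uniformly continuous for every continuous $\beta$.

In particular, $|\hat u(t,k)|^2$ is uniformly continuous in $t$. For $k\neq0$ it is integrable, by (K), (5) and (6). Therefore

$$
\hat u(t,k)\to0\qquad(k\ne0). \tag{9}
$$

Next let $\psi\in C[0,\infty)$ vanish at $0$ and $r$, and let $\varepsilon>0$. The function $F$ is bounded away from zero on the compact set $\{s\in[0,M]:|\psi(s)|\ge\varepsilon\}$. Hence $|\psi|\le\varepsilon+C_\varepsilon F$ on $[0,M]$ for some constant $C_\varepsilon$. The uniformly continuous function $\big(\int|\psi(u)|-\varepsilon\big)_+$ is then at most $C_\varepsilon D$, so it tends to $0$. As $\varepsilon$ is arbitrary,

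$$
\int|\psi(u(t))|\to0\qquad\text{whenever }\psi(0)=\psi(r)=0. \tag{10}
$$

### Step 4. Conclusion

Apply (10) to $\psi(s)=s\ln(s/r)=G(s)+s-r$. This gives
$$\int u(t)\to r-S_\infty ,$$
and so $S_\infty\le r$. Together with (9), it shows that $\int\varphi\,u(t)\to(r-S_\infty)\int\varphi$ for every trigonometric polynomial $\varphi$. Since $u\le M$, the same holds for every $\varphi\in L^1$, in particular for $\varphi=\mathbf 1_A$.

Finally, write $\eta$ as its chord plus a remainder:
$$
\eta(s)=\eta(0)+\frac{\eta(r)-\eta(0)}{r}\,s+\psi(s),\qquad\psi(0)=\psi(r)=0 .
$$
By (10) the remainder contributes nothing in the limit. Hence
$$
\int_A\eta(u(t))\to|A|\left[\eta(0)+\frac{\eta(r)-\eta(0)}{r}\,(r-S_\infty)\right],
$$
which is (3). ∎

## 3. Comparison with the original proof

| Task | In [FM] | Here |
|---|---|---|
| Justify the differential identities | Classical solutions (Theorem 2.6), regularization of the entropy, and approximation using $L^1$ continuity of the semiflow (Theorem 2.4) | One change of variables, (4) |
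| Bound $u$ uniformly | A mass bound from concavity, decay of each Fourier mode, summation of the modes using Sobolev regularity of $K$, and ODE comparison (Lemmas 4.3, 4.8, 4.9 and Theorem 4.10) | Inequality (7) and one integration, with an explicit bound |
| Obtain limit points | Prohorov's theorem, Arzelà–Ascoli for measure-valued curves, and compactness of space-time Young measures (Lemmas 5.8, 5.10) | Not needed |
| Identify the limit | Support and time independence of subsequential limits for each species, recombination (5.11–5.14), and metrizability of the narrow topology | Barbălat's lemma and subtraction of a chord |
| Show $r\le E_\infty\le2r$ | Segregation at $t=\infty$ (Lemma 5.15) | $G\ge0$ and $u\ge0$ |

The auxiliary statements of [FM] about subsequential limits of the individual species are not part of Theorem A. They are neither used nor claimed here.

## 4. Complements

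This section is not needed for Theorem A. It shows that (7) also gives the pointwise results [FM, Theorem 4.10 and Corollary 4.12]. The first of these allows different carrying capacities.

**Proposition 2.** *Assume (K), and consider a solution of (1) in either of the following cases.*

* *(a) All $h_i$ satisfy (H$_r$). Put $\rho=u$ and $\bar r=r$.*
* *(b) Each $h_i$ satisfies (H$_{r_i}$), and $u_i(0)u_j(0)=0$ for $i\ne j$. Fix $i$, and put $\rho=u_i$ and $\bar r=r_i$.*

*Then $\limsup_{t\to\infty}\|\rho(t)\|_\infty\le\bar r$; in particular, $\rho$ is bounded. Moreover, for each $\delta>0$, $\rho(t,X_t(z))\to\bar r$ uniformly on $\{z:\rho(0,z)\ge\delta\}$.*

In case (a) it follows that $\|u(t)-r\|_\infty\to0$ whenever $u(0)\ge\delta>0$.

*Proof.* In case (b), segregation persists by (2). So (4) holds with $(u_i,h_i(u_i))$ in place of $(u,H)$, and with the same $v$ and $b$. Let $G_i$ be $G$ with $r_i$ in place of $r$. The computation (5) gives
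$$
-\frac d{dt}\sum_i\int G_i(u_i)=Q+\sum_i\int u_ih_i(u_i)\ln(r_i/u_i)\ge Q .
$$
Thus $Q$ is integrable in both cases. Inequality (7) uses only (K), so
$$\omega(T):=\int_T^\infty\|b(t)\|_\infty^2\,dt\to0\qquad(T\to\infty).$$

Fix $\varepsilon>0$. Choose $c>0$ such that $|h_i(s)|\ge2c$ whenever $|\ln(s/\bar r)|\ge\varepsilon$, for all $i$ in case (a) and for the fixed $i$ in case (b). For $z$ with $\rho(0,z)>0$, and for either sign, let
$$y(t)=\pm\ln\big(\rho(t,X_t(z))/\bar r\big).$$
Whenever $y\ge\varepsilon$, we have $\dot y\le-2c+|b|\le-c+b^2/(4c)$. Integrating as in Step 2 gives, for $t\ge T$,
$$
y(t)\le\max\{\varepsilon,\ y(T)-c(t-T)\}+\frac{\omega(T)}{4c}.
$$
For the plus sign, $y(T)$ is bounded above uniformly in $z$. For the minus sign, (2) bounds it above uniformly on $\{\rho(0,\cdot)\ge\delta\}$. Let $t\to\infty$, then $T\to\infty$, then $\varepsilon\to0$. ∎

Theorem A leaves open the value $E_\infty=2r$, which corresponds to extinction of the whole population [FM, Remark 5.2]. This occurs only for the zero solution.

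**Corollary 3.** *In Theorem 1, if $u(0)\not\equiv0$, then $S_\infty<r$. Hence $r\le E_\infty<2r$ for every nonzero solution in Theorem A.*

*Proof.* By Proposition 2(a) there is a time $t$ with $u(t)\le2r$, and by (2), $u(t)\not\equiv0$. At that time,
$$
S_\infty-r\le S(t)-r=\int u\,\big(\ln(u/r)-1\big)\le(\ln2-1)\int u<0. \qquad ∎
$$
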